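\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Sine}{\mathrm{Sine}_1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Random polynomials and the COE]
{Random polynomials and the universality of the Circular Orthogonal Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a monic self-reciprocal polynomial with independent,
identically distributed coefficients, conditioned to have all its zeros on
the unit circle, has the local statistics of the Circular Orthogonal
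Ensemble whenever the common density is bounded, continuous and positive.
This proves a conjecture of Farmer, Mezzadri and Snaith for such
coefficients. In degree $N$, for coefficients of size $\sigma_N$ with
Gaussian-type tails, these statistics occur if and only if
$N\sigma_N^2\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of arithmetic $L$-functions are believed to be spaced like the
eigenvalues of the Circular Unitary Ensemble. Farmer, Mezzadri and
Snaith~\cite{FMS} asked whether a functional equation and the Riemann
hypothesis are enough to explain this. They modelled a Dirichlet series
without an Euler product by a random self-reciprocal polynomial, and the
Riemann hypothesis by the condition that all zeros lie on the unit circle.
For uniformly distributed coefficients and odd degree they obtained the
Circular \emph{Orthogonal} Ensemble (COE). They concluded that the Euler
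product should influence the spacing of the zeros as well as their location.

This conclusion is persuasive only if it does not depend on the choice of
the uniform distribution, and they conjectured that in the limit of large
degree it does not. The question of this paper is: for which distributions
of the coefficients does the conditioning produce the COE? We prove the
conjecture for a large class of distributions, and we find the exact scale
at which it fails.

\subsection{Random polynomials}

Let $N\ge3$ and $M=\lfloor N/2\rfloor$. We consider
\begin{equation}
f(z)=z^N+a_1z^{N-1}+\dots+a_N,\qquad |a_N|=1,\qquad
a_{N-n}=a_N\overline a_n ,
\end{equation}
where $a=(a_1,\dots,a_M)$ has a density $\rho_N$ on $\C^M$. As
in~\cite{FMS}, for odd $N$ we take $a_N$ uniform on the circle and
independent of $a$, and for even $N$ the symmetry forces
$a_N=a_M/\overline a_M$. Let $\cC_N$ be the event that all zeros lie on the
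unit circle, and let $Q_N$ be the law of the zeros
$e^{i\delta_1},\dots,e^{i\delta_N}$ conditioned on $\cC_N$.

We write $P_N$ and $\E_N$ for probability and expectation in $COE(N)$, whose
density on $[0,2\pi)^N$ is
\begin{equation}
\frac{|\Delta|}{Z_N}=\frac1{Z_N}\prod_{j<k}|e^{i\delta_k}-e^{i\delta_j}|,
\qquad Z_N=(4\sqrt\pi)^N\,\Gamma(1+N/2).
\end{equation}
Theorem~1.1 of~\cite{FMS} concerns coefficients uniform in the discs
$|a_n|\le\binom Nn$. It says that $Q_N=P_N$ for odd $N$, and that $Q_N$ has
density proportional to $|a_M\Delta|$ for even $N$. Petersen and
Sinclair~\cite{PS} found the corresponding Jacobian for fixed $a_N$, and
computed the volume of the set of polynomials in question. The conjecture
in~\cite{FMS} has two parts: the limiting local statistics should not depend
on $\rho_N$, and in particular the factor $|a_M|$ should not affect the
limiting correlations. We know of no earlier proof of either part.

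More is known without the conditioning. Bogomolny, Bohigas and
Leboeuf~\cite{BBL} took Gaussian coefficients and found that the expected
proportion of zeros on the circle passes from $1$ to $1/\sqrt3$ when their
standard deviation is of order $N^{-1/2}$. Kabluchko, Khoruzhenko and
Marynych~\cite{KKM} proved local limit theorems, with a transition from a
lattice to the zeros of a Gaussian analytic function, for coefficients of
regularly varying size. These results describe typical polynomials, whereas
in our main case $\cC_N$ has probability $N^{-N/2+o(N)}$.

\subsection{Local statistics}

Number the zeros counterclockwise, with indices taken modulo $N$. Let
$d_{ij}$ be the counterclockwise distance from the $i$th zero to the $j$th,
in units of the mean spacing $2\pi/N$, and let $s_i=d_{i,i+1}$. For a
compactly supported Lipschitz function $F$ on $[0,\infty)^k$, the \emph{gap
sum} and the \emph{$(k+1)$-point correlation sum} are
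\begin{equation}
\frac1N\sum_iF(s_i,\dots,s_{i+k-1})\qquad\text{and}\qquad
\frac1N\sum_{i,j_1,\dots,j_k\ \text{distinct}}F(d_{ij_1},\dots,d_{ij_k}).
\end{equation}
We also use the zeros as seen from an independent uniform angle $\theta$,
\[
\Xi_N=\{N(\delta_j-\theta)/2\pi+Nm:\ 1\le j\le N,\ m\in\Z\}.
\]
This is a stationary point process of intensity one, so the sequence $\Xi_N$
is always tight. If $Q_N$ is rotation invariant, $\theta$ may be fixed.

Under $P_N$ the correlation functions of $\Xi_N$ converge locally uniformly,
and $\Xi_N$ converges in law to the process $\Sine$; see~\cite{Dyson,Mehta}.
We say that the conditioned zeros \emph{have COE statistics} if $\Xi_N$
converges in law to $\Sine$ under $Q_N$, and
\[
\E_{Q_N}|S-\E_NS|\to0
\]
for every gap sum and every two-point correlation sum $S$.

\subsection{Results and discussion}

Our main result needs no symmetry, centring or moment condition.

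\begin{theorem}\label{thm:iid}
Let $a_1,\dots,a_M$ be independent, with a common density $p$ on $\C$ which
is bounded, continuous and everywhere positive. Then the conditioned zeros
have COE statistics as $N\to\infty$, and
\[
\Prob(\cC_N)=\Big(\frac{4\pi e\sup p}{N}\Big)^{N/2}e^{o(N)}.
\]
\end{theorem}

The formula involves the supremum of $p$, wherever it is approached, and not
the value $p(0)$. The next theorem shows how small the coefficients may be.
By the \emph{random lattice} we mean $\Z+U$, with $U$ uniform in $[0,1]$.

\begin{theorem}\label{thm:threshold}
Let $a_n=\sigma_N\xi_n$ with $0<\sigma_N\le1$, where the $\xi_n$ are
independent with a continuous density $p$ satisfying
$C_0^{-1}e^{-C_0|\xi|^2}\le p(\xi)\le C_0e^{-|\xi|^2/C_0}$ for some $C_0$.
The conditioned zeros have COE statistics if and only if
$N\sigma_N^2\to\infty$. More precisely:
\begin{enumerate}
\item If $N\sigma_N^2\to\infty$, they have COE statistics, and
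\[
\Prob(\cC_N)=\Big(\frac{4\pi e\sup p}{N\sigma_N^2}\Big)^{N/2}e^{o(N)}.
\]
\item If $N\sigma_N^2$ is bounded, there is a constant $C$ such that every
subsequential limit $\Xi$ of $\Xi_N$ satisfies
\begin{equation}\label{eq:rigid}
\Prob\big(\big|\#(\Xi\cap[0,T])-T\big|>t\big)\le C/t
\qquad\text{for all }T,t>0.
\end{equation}
No such limit is $\Sine$.
\item If $N\sigma_N^2\to0$, then $\Xi_N$ converges to the random lattice. If
$N\sigma_N^2$ is bounded away from $0$ and $\infty$, no subsequential limit
is the random lattice.
\end{enumerate}
\end{theorem}

Thus the conjecture is false at the scale studied in~\cite{BBL}, and true
above it. The positive statements are special cases of the following
criterion, which allows dependent coefficients.

\begin{theorem}\label{thm:general}
Let each $\rho_N$ be bounded. Suppose that for every $\epsilon>0$ there is a
bounded sequence of complex numbers $c_N$ such that, for every $R>0$ and all
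$N\ge N_0(\epsilon,R)$,
\begin{equation}\label{eq:flat}
\rho_N(a)\ge e^{-\epsilon N}\sup\rho_N\qquad\text{whenever}\qquad
\sum_{n=1}^M|a_n-c_N|^2\le R^2 .
\end{equation}
Then the conditioned zeros have COE statistics, and
\[
\Prob(\cC_N)=(4\pi e/N)^{N/2}\,(\sup\rho_N)\,e^{o(N)}.
\]
\end{theorem}

For the second part of the conjecture we obtain correlations of every order,
with a rate.

\begin{theorem}\label{thm:even}
Let $N$ be even, and let $Q_N$ have density proportional to $|a_M\Delta|$.
Then $\Xi_N$ converges to $\Sine$, and every gap sum and every correlation
sum $S$ satisfies
\[
\E_{Q_N}|S-\E_NS|=O\big(\sqrt{(\log N)/N}\,\big).
\]
\end{theorem}

It matters in Theorem~\ref{thm:iid} that the polynomial is monic. If the
leading coefficient is random too, the conditioning itself moves the model
to the critical scale.

\begin{theorem}\label{thm:trig}
Let $\mathcal T(\theta)=c_0+\sum_{k=1}^M(c_k\cos k\theta+d_k\sin k\theta)$
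have independent standard normal coefficients, and condition on
$\mathcal T$ having $N=2M$ real zeros in a period. Then every subsequential
limit of $\Xi_N$ satisfies~\eqref{eq:rigid}, and so is not $\Sine$.
\end{theorem}

The heuristic of~\cite{FMS} is therefore insensitive to the shape of the
distribution of the coefficients, but it does depend on their size relative
to the leading term. Some questions remain. We do not prove that the limit
is unique when $N\sigma_N^2$ tends to a positive constant. Outside
Theorem~\ref{thm:even} we do not claim convergence of correlation sums of
three or more points, and we do not treat real coefficients.

The proofs compare $Q_N$ with $P_N$. It is known that a change of measure
of cost $e^{o(N)}$ does not alter the local statistics of a log-gas: see
Erbar, Huesmann and Lebl\'e~\cite{EHL} and, for the circular ensembles,
Assiotis~\cite{Assiotis}. We give a short quantitative version of this
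principle. The difficulty is to show that the cost is $e^{o(N)}$. The middle
coefficients of a COE characteristic polynomial have variance of order $N$,
while $\rho_N$ favours coefficients close to a single point. The main new
step, Lemma~\ref{lem:ball}, shows that the COE gives subexponentially small
mass at worst to a large fixed ball about any constant sequence
$(c,\dots,c)$.

Section~\ref{sec:proofs} derives the theorems from four lemmas, which are
proved in Sections~\ref{sec:zeros} and~\ref{sec:coeffs}.

\section{Proofs of the theorems}\label{sec:proofs}

We write $\|f\|$ for the $L^2$ norm on the circle with normalized measure.
The letter $C$ denotes a constant independent of $N$, which may change from
line to line.

Put $w_N=1$ for odd $N$ and $w_N=|a_M|$ for even $N$. By
\cite[Lemma~2.1]{FMS}, the map from the angles $\delta_j$ to the free
coefficients (including $\arg a_N$ when $N$ is odd) has Jacobian
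$2^{-M}w_N|\Delta|$. The map is $N!$ to one, so for any event $E$,
\begin{equation}\label{eq:jac}
\Prob(\cC_N\cap E)=\kappa_NV_N\,\E_N[w_N\rho_N(a)\one_E].
\end{equation}
Here $\kappa_N$ is $2^{-M}/2\pi$ for odd $N$ and $2^{-M}$ for even $N$, and
by Stirling's formula
\begin{equation}\label{eq:V}
V_N=Z_N/N!\sim2^{-1/2}(8\pi e/N)^{N/2}.
\end{equation}
From equations (23) and (48) of Haake, Ku\'s, Sommers, Schomerus and
\.Zyczkowski~\cite{HKSSZ} we take
\begin{equation}\label{eq:moments}
\E_N|a_n|^2=1+\frac{n(N-n)}{N+1}\le N,\qquad
\E_N\Big|\sum_je^{ik\delta_j}\Big|^2\le2\min(k,N)\quad(k\ge1).
\end{equation}
The second estimate is needed only for even $N$.

We use two further facts about the coefficients.

\begin{lemma}\label{lem:ball}
For all $\epsilon,A>0$ there is an $R$ such that, for all large $N$ and all
complex $c$ with $|c|\le A$,
\[
P_N\Big(\sum_{n=1}^M|a_n-c|^2\le R^2\Big)\ge e^{-\epsilon N}.
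\]
\end{lemma}

\begin{lemma}\label{lem:small}
For $1\le n\le N$ and $t>0$ we have $P_N(|a_n|\le t)\le Nt$.
\end{lemma}

For a compactly supported Lipschitz function $\psi\ge0$ on $\R$, let
$\cL_\psi$ be the average over $\theta$ of $\exp(-\sum_{x\in\Xi_N}\psi(x))$.
The expectation of $\cL_\psi$ is the Laplace functional of $\Xi_N$, and
convergence of these functionals is equivalent to convergence in law.

\begin{lemma}\label{lem:transfer}
Let $Q$ be a law of $N$ points on the circle which is absolutely continuous
with respect to $P_N$, and put $h=1+\frac12\log\E_N[(dQ/dP_N)^2]$. If $S$ is
a $(k+1)$-point correlation sum, then for large $N$
\[
\E_Q|S-\E_NS|\le C\big(\sqrt{h/N}+h^k/N\big),
\]
where $C$ depends only on the test function. The same bound holds, with
$k=1$, for gap sums and for $\cL_\psi$.
\end{lemma}

The negative results rest on a deterministic fact.

\begin{lemma}\label{lem:count}
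Let $f$ be monic of degree $N$ with all its zeros on the unit circle. For
all $T,t>0$, the proportion of angles $\theta$ for which
$|\#(\Xi_N\cap[0,T])-T|>t$ is at most $Ct^{-1}\log(1+\|f\|^2)$, where $C$ is
absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $\epsilon>0$ and the sequence $c_N$, and take $R$ from
Lemma~\ref{lem:ball}. Let $\mathcal B$ be the ball in~\eqref{eq:flat}, so
that $P_N(\mathcal B)\ge e^{-\epsilon N}$ for large $N$.
Lemma~\ref{lem:small} with $t=P_N(\mathcal B)/2N$ shows that $w_N\ge t$ on
at least half of the mass of $\mathcal B$. Hence
$\E_N[w_N\one_{\mathcal B}]\ge e^{-2\epsilon N}/4N$. With
\eqref{eq:flat} and~\eqref{eq:moments} this gives
\[
\frac{e^{-3\epsilon N}}{4N}\sup\rho_N\le\E_N[w_N\rho_N]
\le\E_N[w_N^2\rho_N^2]^{1/2}\le\sqrt N\sup\rho_N .
\]
Since $\epsilon$ is arbitrary, the formula for $\Prob(\cC_N)$ follows from
\eqref{eq:jac} and~\eqref{eq:V}. Moreover
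$dQ_N/dP_N=w_N\rho_N/\E_N[w_N\rho_N]$, so Lemma~\ref{lem:transfer} applies
with $h=o(N)$. Its case $k=1$ gives COE statistics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Lemma~\ref{lem:small} with $t=1/2N$ gives $\E_N|a_M|\ge1/4N$, and
$\E_N|a_M|^2\le N$. So Lemma~\ref{lem:transfer} applies with
$h=O(\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid} and of
Theorem~\ref{thm:threshold}(1)]
In Theorem~\ref{thm:iid} put $\sigma_N=1$. Given $\epsilon>0$, choose
$\xi_*$ with $p(\xi_*)>e^{-\epsilon}\sup p$, and set $c_N=\sigma_N\xi_*$. We
claim that
\[
\log\frac{\sup p}{p(\xi)}\le\epsilon+C|\xi-\xi_*|^2 .
\]
Near $\xi_*$ this follows from continuity. Under the Gaussian lower bound it
then holds on all of $\C$. Under the hypotheses of Theorem~\ref{thm:iid} it
holds for $|\xi-\xi_*|\le R$, with $C$ depending on $R$, because $p$ is
bounded below on that disc. In both cases, on the ball in~\eqref{eq:flat},
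\[
\log\frac{\sup\rho_N}{\rho_N(a)}\le\epsilon M+CR^2\sigma_N^{-2}\le\epsilon N
\]
for large $N$, since $\sigma_N^{-2}=o(N)$. Now apply
Theorem~\ref{thm:general}, with $\sup\rho_N=(\sigma_N^{-2}\sup p)^M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
Write $a_N=e^{i\phi}$. Then
\begin{equation}\label{eq:real}
e^{-i(N\theta+\phi)/2}f(e^{i\theta})=2\cos\frac{N\theta-\phi}2+Y(\theta),
\end{equation}
where
\[
Y(\theta)=r+2\Re\sum_{1\le n<N/2}a_ne^{-i\phi/2}e^{i(N/2-n)\theta}.
\]
Here $r=0$ for odd $N$, and $r=\pm|a_M|$ for even $N$. If $|Y|<2$ at the $N$
points $\theta_j=(\phi+2\pi j)/N$, then~\eqref{eq:real} changes sign $N$
times and $\cC_N$ occurs.

We first show that
\begin{equation}\label{eq:lower}
\Prob(\cC_N)\ge e^{-CN}.
\end{equation}
The density $p$ is at least a constant times a centred circular Gaussian
density, so at the cost of a factor $e^{-CN}$ we may assume that it is
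Gaussian. Condition on $\phi$ and $r$. The event $|r|\le1$ has probability
bounded below, and $Y-r$ is a centred Gaussian process of variance
$O(N\sigma_N^2)=O(1)$. \v Sid\'ak's inequality~\cite{Sidak} states that
$\Prob(\max_j|X_j|\le t)\ge\prod_j\Prob(|X_j|\le t)$ for any centred
Gaussian vector $(X_j)$. Applied to $X_j=Y(\theta_j)-r$ with $t=1/2$, it
gives~\eqref{eq:lower}.

The upper bound on $p$ gives $\E\exp(\sum|\xi_n|^2/2C_0)\le e^{CN}$. By
Markov's inequality and~\eqref{eq:lower}, there is a constant $A$ such that
\begin{equation}\label{eq:l2}
Q_N\Big(\sum_{n=1}^M|a_n|^2>AN\sigma_N^2\Big)\le e^{-N}.
\end{equation}
Since $\|f\|^2\le2+2\sum_{n\le M}|a_n|^2$, the norm of $f$ is bounded by a
constant with $Q_N$-probability tending to one. A subsequential limit $\Xi$
is stationary, so it almost surely has no point at $0$ or $T$, and the
number of points in $[0,T]$ converges in law. Lemma~\ref{lem:count} now
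gives~\eqref{eq:rigid}.

For $\Sine$, the variable $(\#(\Xi\cap[0,T])-T)/\sqrt{\log T}$ converges to
a nondegenerate normal law as $T\to\infty$~\cite{CL,KVV}. For fixed $t$ the
left side of~\eqref{eq:rigid} therefore tends to one, so $\Sine$
violates~\eqref{eq:rigid}. The argument applies along any subsequence on
which $N\sigma_N^2$ is bounded. This proves the ``only if'' assertion of the
theorem as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(3)]
Fix $0<y<1/2$. Suppose first that $N\sigma_N^2\to0$. By~\eqref{eq:l2},
$\|Y\|\to0$ in $Q_N$-probability. The trigonometric polynomial $Y^2$ has
degree less than $N$, so its mean over any $N$ equally spaced points is
$\|Y\|^2$. At the two points $\theta_j+(\pi\pm2\pi y)/N$ the cosine term
in~\eqref{eq:real} has modulus $2\sin\pi y$ and opposite signs. Hence $f$
has a zero between these points for all but $N\|Y\|^2/(2\sin^2\pi y)=o(N)$
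values of $j$. So all but $o(N)$ of the zeros are matched with the lattice
points $\theta_j+\pi/N$ to within $y$ mean spacings. As $y$ is arbitrary,
$\Xi_N$ converges to the random lattice.

Now let $N\sigma_N^2$ be bounded above and below. Let $E_y$ be the event
that at least half of the gaps $s_i$ lie in $[1-y,1+y]$. Under $P_N$,
starting from a uniformly chosen zero, $(s_1,\dots,s_{N-1})$ has density
$(2\pi/N)^N|\Delta|/V_N$. This is at most $e^{CN}$, by Hadamard's bound
$|\Delta|\le N^{N/2}$. Using $1\le e^{N-s_1-\dots-s_{N-1}}$ and summing over
the choice of gaps, we see that $E_y$ has volume at most
$2^Ne^N(2y)^{N/2-1}$. By \eqref{eq:jac}--\eqref{eq:moments},
\eqref{eq:lower} and the Cauchy--Schwarz inequality,
\[
Q_N(E_y)\le e^{CN}V_N\sigma_N^{-N}P_N(E_y)^{1/2}\le e^{CN}y^{N/4-1/2},
\]
with $C$ independent of $y$. This tends to zero when $y$ is small. On the
complement of $E_y$, the gaps with length in $[1-y,1+y]$ cover at most three
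quarters of the circle. So the length of the gap of $\Xi_N$ containing the
origin does not tend to $1$ in probability along any subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trig}]
Write $c_M-id_M=\lambda e^{i\alpha}$ with $\lambda>0$. The event
$\lambda\ge\sqrt N$ has probability $e^{-N/2}$. The lower order terms of
$\mathcal T$ have variance $M$ at each point, so \v Sid\'ak's inequality at
the extrema of the leading term gives~\eqref{eq:lower}. As
in~\eqref{eq:l2}, it follows that $\|\mathcal T\|^2\le AN$ with conditional
probability tending to one.

Define the monic self-reciprocal polynomial $f$ by
\[
f(e^{i\theta})=2\lambda^{-1}e^{-i\alpha}e^{iM\theta}\,\mathcal T(\theta).
\]
Given $\lambda$, its coefficients $a_1,\dots,a_M$ are independent. The first
$M-1$ are complex Gaussians with density at most $\lambda^2$. The last is
$a_M=2c_0\lambda^{-1}e^{-i\alpha}$, which is rotation invariant with density
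at most $\lambda/|a_M|$. Thus $w_N\rho_N\le\lambda^{N-1}$,
and~\eqref{eq:jac} gives
\[
\Prob\big(\cC_N,\ \lambda\le\epsilon\sqrt N\big)
\le V_N(\epsilon\sqrt N)^{N-1}\le e^{CN}\epsilon^{N-1}.
\]
For a small fixed $\epsilon$ this is $o(\Prob(\cC_N))$. Hence
$\|f\|\le2\sqrt A/\epsilon$ with conditional probability tending to one, and
we conclude by Lemma~\ref{lem:count} as before.
\end{proof}

\section{Estimates for the zeros}\label{sec:zeros}

We prove Lemmas~\ref{lem:transfer} and~\ref{lem:count}. The first uses the
convexity of the logarithmic energy in the gaps, as
do~\cite{EHL,Assiotis}. Deducing concentration from the Pr\'ekopa--Leindler
inequality is a method of Maurey~\cite{Maurey}, and Johnston~\cite{Johnston}
has used that inequality to bound the gaps of $\beta$-ensembles.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Start the numbering at a uniformly chosen zero. Under $P_N$ the vector
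$s=(s_1,\dots,s_N)$ has a density
$\varpi(s)\propto\prod_{i<j}\sin(\pi d_{ij}/N)$ on the simplex $s_i>0$,
$\sum s_i=N$. Each $d_{ij}$ is linear in $s$, and $d_{ji}=N-d_{ij}$. Since
$(\log\sin\pi t)''=-\sum_{m\in\Z}(t-m)^{-2}$, the function
$\sin(\pi t)/(t(1-t))$ is log-concave on $(0,1)$. So $\varpi$ is
$\prod_{i\ne j}d_{ij}$ times a log-concave function.

For $x,y>0$ put $r(x,y)=|x-y|/(x+y)$, and note that
$(x+y)/2\ge\sqrt{xy}\,e^{r(x,y)^2/2}$. For two vectors $s,s'$ let
\[
r_{ij}=r(d_{ij},d'_{ij}),\qquad D_i^2=\sum_{j\ne i}r_{ij}^2,\qquad
D^2=\sum_iD_i^2 .
\]
Then $\varpi((s+s')/2)\ge e^{D^2/2}\sqrt{\varpi(s)\varpi(s')}$. The
Pr\'ekopa--Leindler inequality, applied to $\varpi\one_A$,
$\varpi\one_{A'}$ and $e^{-u^2/2}\varpi$, gives
\begin{equation}\label{eq:PL}
P_N(A)P_N(A')\le e^{-u^2}\qquad\text{if }D\ge u\text{ on }A\times A'.
\end{equation}

Next we bound $|S(s)-S(s')|$ in terms of $D$. Let $F$ be supported in
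$[0,T]^k$. If $x\le T$ and $y>2T$ then $r(x,y)\ge1/3$. Changing one variable
at a time, we obtain $|F(x)-F(y)|\le C\sum_lr(x_l,y_l)$. Let
\[
J_i=\{j\ne i:\min(d_{ij},d'_{ij})\le T\},\qquad
n_i'=\#\{j\ne i:d'_{ij}\le2T\}.
\]
Then $|J_i|\le n_i'+9D_i^2$. Call $s'$ \emph{good} if
$\sum_i(n_i')^{2k-1}\le C_1N$. The correlation functions of the COE are
locally bounded uniformly in $N$, so for a suitable $C_1$ the good set has
probability at least $3/4$. For a correlation sum and good $s'$, two
applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:lip}
\begin{split}
|S(s)-S(s')|&\le\frac CN\sum_i|J_i|^{k-1}\sum_{j\in J_i}r_{ij}
\le\frac{CD}N\Big(\sum_i|J_i|^{2k-1}\Big)^{1/2}\\
&\le C\Big(\frac D{\sqrt N}+\frac{D^{2k}}N\Big).
\end{split}
\end{equation}
For a gap sum the difference is at most
$CN^{-1}\sum_ir_{i,i+1}\le CD/\sqrt N$. If $\psi$ is supported in an
interval of length $T<N$, telescoping the product $\prod e^{-\psi(x)}$ from
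left to right gives
\[
1-\cL_\psi=\frac1N\sum_i\int_\R(1-e^{-\psi(y)})
\exp\Big(-\sum_{j\ne i}\psi(y+d_{ij})\Big)\,dy .
\]
So $\cL_\psi$ satisfies~\eqref{eq:lip} with $k=1$.

Let $m$ be a median of $S$. Apply~\eqref{eq:PL} with $A'$ the set of good
vectors for which $S\le m$, and again with those for which $S\ge m$. Each of
these sets has probability at least $1/4$, so
\[
P_N\big(|S-m|>C(u/\sqrt N+u^{2k}/N)\big)\le8e^{-u^2}\qquad(u>0).
\]
Integrating gives $|m-\E_NS|\le C/\sqrt N$. By the Cauchy--Schwarz
inequality the same event has $Q$-probability at most $3e^{h-u^2/2}$.
Integrating this bound over $u\ge\sqrt{2h}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The function $u(\theta)=\log|f(e^{i\theta})|$ has mean zero. So by Jensen's
inequality,
\begin{equation}\label{eq:L1}
\int_0^{2\pi}|u|\,\frac{d\theta}{2\pi}
=2\int_0^{2\pi}u^+\,\frac{d\theta}{2\pi}\le\log(1+\|f\|^2).
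\end{equation}
Its conjugate function is $v(\theta)=\sum_j\arg(1-e^{i(\theta-\delta_j)})$,
which has slope $N/2$ and drops by $\pi$ at each zero. For almost every
$\theta$, therefore,
\[
\#(\Xi_N\cap[0,T])-T=\big(v(\theta)-v(\theta+2\pi T/N)\big)/\pi .
\]
Kolmogorov's inequality for the conjugate function states that the measure
of $\{|v|>t\}$ is at most $Ct^{-1}\int|u|$. The lemma follows.
\end{proof}

\section{Estimates for the coefficients}\label{sec:coeffs}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $z_j=e^{i\delta_j}$ and $q_j(z)=f(z)/(z-z_j)$, and let $b_j$ be the
coefficient of $z^{N-n}$ in $q_j$. Comparing coefficients in Lagrange's
formula $z^{N-n}=\sum_jz_j^{N-n}q_j(z)/q_j(z_j)$ gives
$1\le\sum_j|b_j|/|q_j(z_j)|$. Now $|\Delta|/|q_N(z_N)|$ is the modulus of
the Vandermonde determinant of $z_1,\dots,z_{N-1}$. By symmetry,
\[
P_N(|a_n|\le t)\le\frac N{Z_N}\int|\Delta(z_1,\dots,z_{N-1})|\,|b_N|\,
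\one_{|a_n|\le t}\,d\delta_1\cdots d\delta_N .
\]
We have $a_n=b'-z_Nb_N$, where $b'$ and $b_N$ do not depend on $z_N$. A disc
of radius $t/|b_N|$ meets the unit circle in length at most $2\pi t/|b_N|$.
So the right side is at most $2\pi NtZ_{N-1}/Z_N\le Nt$.
\end{proof}

It remains to prove Lemma~\ref{lem:ball}. We begin with the case $c=1$.

\begin{lemma}\label{lem:one}
Let $q$ be the characteristic polynomial of $COE(K-1)$, and let
$q_0(z)=1+z+\dots+z^{K-1}$. For every $\epsilon>0$ there is an $R_0$ such
that $P_{K-1}(\|q-q_0\|\le R_0)\ge e^{-\epsilon K}$ for all large $K$.
\end{lemma}

We construct a law under which $q$ is close to $q_0$, and then bound its
entropy relative to the COE. On most of the circle we paste together
independent small copies of the COE. Pasting independent blocks is a
standard device for log-gases~\cite{EHL}, and a comparison of periodic and
non-periodic energies like that in Step~2 appears in~\cite{Assiotis}. Near
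$z=1$, where $q_0$ is large, we hold the zeros increasingly close to the
roots of unity.

\begin{proof}
Identify the unit circle with $\R/K\Z$ by $z=e^{2\pi ix/K}$, and write $|x|$
for the distance to $0$. The zeros of $q_0$ are the sites $j=1,\dots,K-1$.
Put $\tau_j=|j|/K$.

Fix $0<\eta<1/4$ and an even integer $L$, and let $K$ be large. Choose as
many disjoint runs of $L$ consecutive sites as will fit in
$[\eta K,K-\eta K]$. Call them \emph{long blocks}, and let $B$ be their
number. Each remaining nonzero site is a \emph{short block}. We have
$K_0:=K-BL\le3\eta K$. For a block $b$ let $I_b$ be the union of the cells
$[j-\frac12,j+\frac12]$ with $j\in b$. Place points $x_j$ as follows,
independently in different blocks.
\begin{itemize}
\item In a long block, regard $I_b$ as a circle of length $L$ and place $L$
points according to $COE(L)$. Label them $x_j$, $j\in b$, in increasing
order.
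\item In a short block $\{j\}$, take $x_j$ uniform in the interval of length
$\tau_j$ centred at $j$.
\end{itemize}
Let $\nu$ be the law of this configuration, with expectation $\E$, and let
$q$ be the monic polynomial with these zeros.

\smallskip
\emph{Step 1: $\E\|q-q_0\|^2$ is bounded independently of $K$.}
In this step constants may depend on $L$ and $\eta$. Let
$\omega_j=e^{2\pi ij/K}$ and $u_j=x_j-j$. Take $z=e^{2\pi ix/K}$ with $x$
half an odd integer, so that $z^K=-1$, and let $t_j=|x-j|\in[1/2,K/2]$. Then
\[
\frac{q(z)}{q_0(z)}=\prod_b(1+X_b),\qquad 1+X_b=\prod_{j\in b}(1+y_j),\qquad
y_j=\frac{\omega_j(1-e^{2\pi iu_j/K})}{z-\omega_j}.
\]
Since $|z-\omega_j|\ge4t_j/K$, we have
\[
y_j=k_ju_j+O(u_j^2/t_j^2),\qquad
k_j=\frac{-2\pi i\,\omega_j}{K(z-\omega_j)}=O(1/t_j).
\]

In a short block, $\E u_j=0$ and $|u_j|\le\tau_j$. So $|\E X_b|$ and
$\E|X_b|^2$ are $O(\tau_j^2/t_j^2)$.

In a long block, $|u_j|\le L$ and the $t_j$ are comparable to each other.
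For $j,j'\in b$ we have $k_j-k_{j'}=O(t_j^{-2})$, so
$X_b=k_{j'}\sum_{j\in b}u_j+O(t_{j'}^{-2})$. The mean density of the points
in $I_b$ is uniform, by rotation invariance of the COE, and hence
$\E\sum_{j\in b}u_j=0$. Thus $|\E X_b|$ and $\E|X_b|^2$ are
$O(t_{j'}^{-2})$. As $\tau_{j'}\ge\eta$, this too is
$O(\tau_{j'}^2/t_{j'}^2)$.

Put $m=\sum_b|\E X_b|$ and $v=\sum_b\E|X_b|^2$. Using
$\tau_j\le(|x|+t_j)/K$ and $|x|/K\le|z-1|/4$, we get
\[
m+v\le C\sum_j\frac{\tau_j^2}{t_j^2}\le C\Big(|z-1|^2+\frac1K\Big).
\]
In particular $m+v$ is bounded. By independence, the mean of
$\prod(1+X_b)$ is within $me^m$ of $1$, and its variance is at most
$ve^{2m+v}$. Therefore
\[
\E|q(z)-q_0(z)|^2\le C|q_0(z)|^2\big(|z-1|^2+1/K\big).
\]
The squared norm of a polynomial of degree less than $K$ is the mean of its
squared modulus over the roots of $z^K=-1$. At these roots
$|q_0(z)||z-1|=2$, and also $\|q_0\|^2=K$. Averaging gives
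$\E\|q-q_0\|^2\le C$.

\smallskip
\emph{Step 2: the entropy.}
Let $H=\E\log(d\nu/dP_{K-1})$, where both laws are taken on unordered
configurations. We show that for large $K$
\begin{equation}\label{eq:H}
H\le CK\big(L^{-1/2}+\eta\log(1/\eta)\big).
\end{equation}
In this step all constants are absolute, and $K\ge L^2$.

Let $\ell_K(x)=\log|2\sin(\pi x/K)|$. Let $\cE=\sum_{i<j}\ell_K(x_i-x_j)$,
and for a long block let $\cE_b=\sum_{i<j\in b}\ell_L(x_i-x_j)$. With
respect to Lebesgue measure on unordered configurations in the variable $x$,
a long block has density $(2\pi/L)^Le^{\cE_b}/V_L$, and $P_{K-1}$ has
density $(2\pi/K)^{K-1}e^{\cE}/V_{K-1}$. Put
$\gamma=\log2\pi-\frac12\log(8\pi e)$. By~\eqref{eq:V}, the logarithms of
the two constant factors are
\[
-\tfrac12L\log L+\gamma L+O(1)\qquad\text{and}\qquad
-\tfrac12K\log K+\gamma K+O(\log K).
\]
Hence
\begin{multline}\label{eq:H2}
H=\tfrac12(K\log K-BL\log L)-\E\Big(\cE-\sum_{b\ \mathrm{long}}\cE_b\Big)\\
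+\sum_{j\ \mathrm{short}}\log\frac1{\tau_j}+O(B+K_0+\log K).
\end{multline}
At most two sites share a value of $|j|$, so the sum over short blocks is at
most $2K_0\log(eK/K_0)=O(K\eta\log(1/\eta))$.

Write $[\mu,\mu']=\iint\ell_K(x-y)\,d\mu(x)\,d\mu'(y)$. Let $\lambda_b$ be
Lebesgue measure on $I_b$, and $\lambda_0$ Lebesgue measure on
$[-\frac12,\frac12]$. By independence, two different blocks interact in
expectation through their mean densities. For a long block the mean density
is $\lambda_b$. For a short block, replacing it by $\lambda_b$ can only
decrease the interaction, because $\ell_K$ is concave on $(0,K)$ and the
mean of a concave function over a centred interval decreases as the interval
grows. Since $\ell_K$ has mean zero on the circle,
\[
\sum_{b\ne b'}[\lambda_b,\lambda_{b'}]
=[\lambda_0,\lambda_0]-\sum_b[\lambda_b,\lambda_b].
\]
A single cell has $[\lambda,\lambda]=-\log K+O(1)$. It follows that
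\begin{equation}\label{eq:E1}
2\E\cE\ge K_0\log K-O(K_0+\log K)
+\sum_{b\ \mathrm{long}}\Big(\E\sum_{i\ne j\in b}\ell_K(x_i-x_j)
-[\lambda_b,\lambda_b]\Big).
\end{equation}

To evaluate the last sum let $g(t)=\log(\pi t/\sin\pi t)$, with $g(0)=0$.
For real $x$ with $-L<x<L$,
\[
\ell_K(x)=\ell_L(x)+\log(L/K)+g(x/L)+O(L^2/K^2).
\]
The function $\ell_L(x-y)$ has integral zero over $I_b\times I_b$, and a
block contains $L(L-1)$ ordered pairs. So the term of $b$ in~\eqref{eq:E1}
is
\[
2\E\cE_b+L\log(K/L)+G+O(1),
\]
where
\[
G=\E\sum_{i,j\in b}g\Big(\frac{x_i-x_j}L\Big)
-L^2\int_0^1\!\!\int_0^1g(s-t)\,ds\,dt .
\]
Suppose that $(x_i-x_j)/L\equiv s\pmod1$ with $0<s<1$. After a uniform
rotation of the block, this difference equals $s$ with probability $1-s$,
and $s-1$ otherwise. So in both terms of $G$ we may replace $g$ by the
$1$-periodic function
\[
W(s)=(1-s)g(s)+s\,g(1-s),\qquad W(0)=0 .
\]
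This function is absolutely continuous, and $W'\in L^2$ because its
singularities are logarithmic. Expanding $W$ in a Fourier series and
using~\eqref{eq:moments},
\[
|G|\le2\sum_{k\ne0}|\widehat W(k)|\min(|k|,L)
\le C\Big(\sum_{k\ge1}\min(1,L^2/k^2)\Big)^{1/2}\le C\sqrt L .
\]
Since $K=BL+K_0$, inequality~\eqref{eq:E1} becomes
\[
2\E\Big(\cE-\sum_{b\ \mathrm{long}}\cE_b\Big)
\ge K\log K-BL\log L-O(B\sqrt L+K_0+\log K).
\]
Substituting in~\eqref{eq:H2} proves~\eqref{eq:H}.

\smallskip
\emph{Step 3: conclusion.}
Choose $L$ and $\eta$ so that $H\le\epsilon K/3$ for large $K$. By Step~1
there is an $R_0$ for which $\mathcal G=\{\|q-q_0\|\le R_0\}$ has
$\nu(\mathcal G)\ge1/2$. Restricting both laws to the partition
$\{\mathcal G,\mathcal G^c\}$ does not increase relative entropy, so
\[
H\ge\nu(\mathcal G)\log\big(1/P_{K-1}(\mathcal G)\big)-\log2 .
\]
Hence $P_{K-1}(\mathcal G)\ge e^{-2H}/4\ge e^{-\epsilon K}$ for large $K$.
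\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Choose $l\ge1$ with $4^l\ge A$, and put $r=3+2l$. Every $c$ with $|c|\le A$
is a product $\prod_{i=1}^r(1-\zeta_i^0)$ with $|\zeta_i^0|=1$. Indeed, write
$\arg c=3\alpha$ with $|\alpha|\le\pi/3$. Three factors equal to
$2e^{i\alpha}\cos\alpha$ give the right argument and a modulus of at least
$1$. Each of the $l$ remaining pairs of factors, taken conjugate, can
contribute any number in $[0,4]$.

Let $\zeta_i$ range over the arc of length $N^{-1/2}$ centred at
$\zeta_i^0$, and let $g(z)=\prod_i(z-\zeta_i)$. Then
$|g(1)-c|\le CN^{-1/2}$. Take $K=N-r+1$, and let $q$ lie in the set
$\mathcal G$ of Lemma~\ref{lem:one}, applied with $\epsilon/2$. Consider
\[
f=gq=gq_0+g(q-q_0).
\]
The second term has norm at most $2^rR_0$. All but at most $2r$ coefficients
of $gq_0$ equal $g(1)$, and the others have modulus at most $2^r$. So
$\sum_{n\le M}|a_n-c|^2\le R^2$, with $R$ depending only on $A$ and
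$\epsilon$.

The COE probability of the set of these $f$ is at least
\[
\frac{Z_{N-r}}{Z_N}\,P_{N-r}(\mathcal G)\,\inf_{q\in\mathcal G}
\int|\Delta(\zeta_1,\dots,\zeta_r)|\prod_{i=1}^r|q(\zeta_i)|\,|d\zeta_i| ,
\]
where the integral is over the $r$ arcs. The first factor is at least
$N^{-C}$. For $q\in\mathcal G$ we have $\|q\|\le\sqrt N+R_0$, so
by~\eqref{eq:L1} the mean of $\log|q|$ over each arc is at least
$-C\sqrt N\log N$. The mean of $\log|\zeta_i-\zeta_j|$ over two arcs is at
least $-C\log N$. By Jensen's inequality the integral is at least
$\exp(-C\sqrt N\log N)$. The whole expression therefore exceeds
$e^{-\epsilon N}$ for large $N$, uniformly in $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Assiotis} T. Assiotis, \emph{Uniqueness for DLR equations of
$\mathsf{Sine}_\beta$}, arXiv:2609.06832.

\bibitem{BBL} E. Bogomolny, O. Bohigas and P. Leboeuf, \emph{Quantum chaotic
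dynamics and random polynomials}, J. Stat. Phys. \textbf{85} (1996),
639--679.

\bibitem{CL} O. Costin and J. L. Lebowitz, \emph{Gaussian fluctuation in
random matrices}, Phys. Rev. Lett. \textbf{75} (1995), 69--72.

\bibitem{Dyson} F. J. Dyson, \emph{Correlations between eigenvalues of a
random matrix}, Comm. Math. Phys. \textbf{19} (1970), 235--250.

\bibitem{EHL} M. Erbar, M. Huesmann and T. Lebl\'e, \emph{The
one-dimensional log-gas free energy has a unique minimiser},
arXiv:1812.06929.

\bibitem{FMS} D. W. Farmer, F. Mezzadri and N. C. Snaith, \emph{Random
polynomials, random matrices and $L$-functions}, arXiv:math-ph/0509044.

\bibitem{HKSSZ} F. Haake, M. Ku\'s, H.-J. Sommers, H. Schomerus and
K. \.Zyczkowski, \emph{Secular determinants of random unitary matrices},
J. Phys. A \textbf{29} (1996), 3641--3658; arXiv:chao-dyn/9603006.

\bibitem{Johnston} S. G. G. Johnston, \emph{Log-concavity and concentration
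bounds for $\beta$-ensemble gaps}, arXiv:2601.04869.

\bibitem{KKM} Z. Kabluchko, B. Khoruzhenko and A. Marynych, \emph{On the
distribution patterns of zeros for random polynomials with regularly varying
coefficients}, arXiv:2511.12302.

\bibitem{KVV} E. Kritchevski, B. Valk\'o and B. Vir\'ag, \emph{The scaling
limit of the critical one-dimensional random Schr\"odinger operator}, Comm.
Math. Phys. \textbf{314} (2012), 775--806.

\bibitem{Maurey} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct.
Anal. \textbf{1} (1991), 188--197.

\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier,
2004.

\bibitem{PS} K. L. Petersen and C. D. Sinclair, \emph{Conjugate reciprocal
polynomials with all roots on the unit circle}, arXiv:math/0511397.

\bibitem{Sidak} Z. \v Sid\'ak, \emph{Rectangular confidence regions for the
means of multivariate normal distributions}, J. Amer. Statist. Assoc.
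\textbf{62} (1967), 626--633.

\end{thebibliography}
\end{document}
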